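# Single-Dimensional Contract Design with Menus: Efficient Approximation and Learning with Unknown Technology

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a principal who contracts with agents whose private type is a cost per unit of effort. Bernasconi, Castiglioni and Celli showed that a near-optimal contract can be learned from polynomially many samples under three assumptions: the principal knows the outcome distributions and costs of all actions, types have bounded density, and payments are bounded.

We show that all three assumptions can be dropped if the principal may offer menus of deterministic contracts. She can then learn an $\epsilon$-optimal contract, or menu, in $\widetilde O(\mathrm{poly}(\mathcal I)/\epsilon^3)$ rounds, where $\mathcal I$ is the instance size. The exponent $3$ is optimal. The single-dimensional structure is essential: with multi-dimensional types the same task takes exponentially many rounds, even with three actions per type.

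We also answer the question those authors left open about computing menus. Optimal menus admit an additive approximation scheme that runs in time $2^{O(1/\epsilon)}\mathrm{poly}(\mathcal I)$. They admit no additive FPTAS unless $\mathsf P=\mathsf{NP}$.

## 1 Introduction

In contract design, a principal pays an agent according to the outcome of an action that she cannot see. If she knows everything about the agent, linear programming finds the best payments [DRT19]. Uncertainty makes both computation and learning hard. Optimal contracts for a Bayesian agent are hard to approximate [GSW21]. Learning one from repeated interaction can take a number of rounds exponential in the number of outcomes [ZBY+23, ASZ26].

Alon, Dütting and Talgam-Cohen [ADT21] proposed a model with less uncertainty, in which the type is a single number that scales all costs. For multiplicative approximation this model is as hard as the general one [CCL+25]. Bernasconi, Castiglioni and Celli [BCC25] showed that additive approximation is different. They gave an additive PTAS, ruled out an additive FPTAS, and obtained polynomial bounds for learning.

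Their work leaves two gaps. First, their learner knows the *technology*, that is, the outcome distribution and cost of every action. The exponential lower bounds concern a principal who does not. For an arbitrary unknown technology, the known algorithms are exponential in the number of actions or in the number of outcomes, even with a single type. Second, their results concern single contracts, whereas the usual instrument for screening types is a *menu* of contracts. They ask how their computational results extend to menus, and leave open whether an FPTAS exists.

This paper answers two questions.

1. How well can optimal menus be approximated additively?
2. Can a principal who offers menus learn a near-optimal contract in polynomially many rounds, knowing neither the technology nor the type distribution?

### 1.1 Our Contributions

We begin with computation. The PTAS of [BCC25] for single contracts runs in time $n^{\mathrm{poly}(1/\epsilon)}$, where $n$ is the number of actions. For menus, the degree of the polynomial need not depend on $\epsilon$.

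**Theorem (Informal, see Theorems 3.1 and 4.1).** *An $\epsilon$-optimal menu of deterministic contracts can be computed in time $2^{O(1/\epsilon)}\mathrm{poly}(\mathcal I)$. There is no additive FPTAS unless $\mathsf P=\mathsf{NP}$. Under the Exponential Time Hypothesis (ETH), the exponent $1/\epsilon$ cannot be replaced by $\epsilon^{-c}$ for any $c<1/2$.*

The algorithm guesses the agent's utility as a function of his type. It then offers every contract that respects this function, and lets the agent search among them. Our main result uses the same kind of menu for learning.

**Theorem (Informal, see Theorem 5.1).** *Suppose that the outcome distributions, the costs and the type distribution are unknown and arbitrary. A principal who offers menus can find an $\epsilon$-optimal contract and an $\epsilon$-optimal menu in $\widetilde O(\mathrm{poly}(\mathcal I)/\epsilon^3)$ rounds. This holds even against contracts with unbounded payments.*

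The bound in [BCC25] is $\widetilde O(\mathrm{poly}(\beta,\mathcal I)/\epsilon^4)$, for known technology, bounded payments and density at most $\beta$. The comparison is not like for like, because our learner offers menus and sees which item is taken. Our menus are infinite, but they have short descriptions, and the agent can choose from them by linear programming. They involve no lotteries, so a round reveals at most which of the $n$ actions the agent prefers.

The main difficulty is that an unknown action may be chosen only in an exponentially small region of the contract space. We offer a whole polytope of contracts, on which a known action should be optimal. If some contract in the polytope makes another action better, the agent picks that contract. Single-dimensionality lets us address such a question to a chosen quantile of the population. Menus alone would not be enough.

**Theorem (Informal, see Proposition 5.5 and Theorem 5.6).** *With menus, $\Omega(\epsilon^{-3})$ rounds are necessary even for a known technology. For multi-dimensional types with three actions each, $m$ outcomes and bounded payments, constant accuracy requires $2^{\Omega(m)}$ rounds.*

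Together, these results separate single- from multi-dimensional types within one model of learning.

### 1.2 Related Works

**Menus of contracts.** With single-dimensional types and a constant number of actions, optimal menus can be computed in polynomial time [ADT21]. With multi-dimensional types, deterministic menus have an additive PTAS when the number of outcomes is constant, and no additive FPTAS [CMG23]. Randomized menus are tractable for finitely many types [CMG23]. The reduction of [CCL+25] preserves only multiplicative guarantees, so it does not transfer additive hardness to our setting.

**Learning optimal contracts.** Zhu et al. [ZBY+23] proved nearly linear regret lower bounds using exponentially many actions. Ai, Simchi-Levi and Zhong [ASZ26] identified the exact regret exponent $m/(m+1)$. For a fixed agent, Bacchiocchi et al. [BCMG24] give a bound that scales as $m^n$. Chen et al. [CCDH24] give polynomial bounds under stochastic dominance and concavity assumptions. Poiani, Bernasconi and Celli [PBC26] remove the density assumption of [BCC25] for two actions and known technology, with regret $\Theta(T^{2/3})$. Dütting et al. [DFPS25] study learning when sampled types are fully revealed.

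**Learning from menus.** The closest model is that of Han, Albert and Xu [HAX24]. They use menus to recover the parameters of one fixed agent whose actions are observed. We face a fresh agent from an arbitrary population in each round, and actions are hidden. We borrow their observation that the choice from a strictly convex menu reveals the gradient of the agent's utility, and implement it with the Brier score [Bri50].

Our polytope menus play the role of equivalence queries, as demand queries do in combinatorial auctions [LP04]. Locating the facets of a best-response region by bisection is standard in Stackelberg games [LCM09].

## 2 Preliminaries

### 2.1 The Principal-Agent Problem with Menus

There is a set $A$ of at most $n$ actions, and there are $m$ outcomes with rewards $r\in[0,1]^m$. Action $a$ has an outcome distribution $F_a$, an expected reward $R_a=F_a\cdot r$, and a cost $c_a\in[0,1]$. Some action has cost $0$. An agent of type $\theta\in[0,1]$ pays $\theta c_a$ to play $a$.

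A *contract* is a vector $p\in\mathbb R^m_{\ge0}$. A *menu* $M$ is a nonempty compact set of contracts. The agent chooses both a contract and an action, so a menu matters only through the payments
$$x_a(M)=\max_{p\in M}F_a\cdot p .$$
In particular, every menu is equivalent to one with at most $n$ contracts. Type $\theta$ obtains
$$U^A_\theta(M)=\max_a\,[x_a(M)-\theta c_a].$$
An action is a *$\gamma$-best response* if it comes within $\gamma$ of this maximum. Ties are broken in favor of the principal, and then by a fixed order that does not depend on the type. If $\theta$ chooses $a$, the principal obtains $U^P(M,\theta)=R_a-x_a(M)$.

The entries of $F$ are rationals with numerators and denominators at most $2^L$. Of two actions with the same distribution we may delete the costlier. Distinct rows of $F$ then differ by at least $d:=2^{-2L}$ in some coordinate. Conditioning on the other coordinates shows that, for $a\ne b$, any interval $J$, and $z$ uniform in $[0,s]^m$,
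$$\mathbb P[(F_a-F_b)\cdot z\in J]\le \frac{|J|}{sd}.\tag{1}$$

### 2.2 The Single-Dimensional Bayesian Problem

Types are drawn from an arbitrary distribution $\Gamma$ on $[0,1]$, and $U^P(M)=\mathbb E_{\theta\sim\Gamma}[U^P(M,\theta)]$. Fix a payment bound $B\in[1,\infty]$. A menu is *$\epsilon$-optimal* if it lies in $[0,B]^m$ and is within $\epsilon$ of the supremum of $U^P$ over such menus. An $\epsilon$-optimal contract is defined in the same way among single contracts. Both suprema are nonnegative, as the zero contract shows.

When $\Gamma$ is known, we assume as in [BCC25] an oracle for the probabilities of intervals. The next two lemmas are proved in Appendix A.

**Lemma 2.1.** *Let $M$ be a menu.*

1. *The types that choose a given action form an interval.*
2. *The values $U^P(M,\theta)$, $\theta\in[0,1]$, lie in an interval of length $2$.*
3. *If $U^P(M)\ge0$, then $x_a(M)\le2$ for all $a$. Hence $B=\infty$ and $B=2^{L+1}$ give the same optimal values.*

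We therefore take $B$ finite from now on. The second lemma is a variant of the robustification argument of [DRT21], which [CMG23] extended to menus.

**Lemma 2.2.** *Let $\alpha\in(0,1]$. Let the menu $M'$ arise from $M$ by replacing each $p$ with a contract at $\ell_\infty$-distance at most $\xi$ from $(1-\alpha)p+\alpha r$. If $a$ is a $\gamma$-best response of $\theta$ to $M$, then*
$$U^P(M',\theta)\ge R_a-x_a(M)-\alpha-\frac{\gamma+3\xi}{\alpha}.$$

### 2.3 Learning with Menus

In each round the principal offers a menu, whose items may carry labels. A fresh type is drawn from $\Gamma$ and best responds. The principal sees the chosen item and the outcome, but not the type or the action. The sample complexity is the number of rounds needed to output an $\epsilon$-optimal contract or menu with probability $1-\delta$. The regret over $T$ rounds is $T$ times the optimal value, minus the principal's expected total utility.

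## 3 An Additive EPTAS for Menus

**Theorem 3.1.** *For every $B$ and $\epsilon\in(0,1)$, an $\epsilon$-optimal menu can be computed in time $2^{O(1/\epsilon)}\mathrm{poly}(\mathcal I)$.*

The agent's utility is a convex Lipschitz function of $\theta$. Such functions have $\epsilon^2$-nets of size $2^{O(1/\epsilon)}$ [Bro76]. We construct an explicit net through the Moreau envelope.

*Proof.* Let $k=\lceil3/\epsilon\rceil$, and let $t_i=i/k$ for $-k\le i\le k$. Let $\mathcal G$ be the set of sequences $(g_i)_{i=-k}^k$ of integers in $[0,3k^2]$ whose second differences lie in $\{-1,0,1,2\}$. There are at most $(3k^2+1)^2\,4^{2k}$ of them. For $g\in\mathcal G$, define
$$Q_g=\Big\{p\in[0,B]^m:\ F_a\cdot p\le \frac{g_i}{k^2}+t_ic_a+\frac{c_a^2}{2}\ \text{ for all }a,i\Big\},\qquad M_g=\Big(1-\frac1k\Big)Q_g+\frac rk .$$
For each nonempty $Q_g$, the algorithm reduces $M_g$ to at most $n$ contracts by linear programming and evaluates $U^P(M_g)$. It returns the best of these menus.

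Let $M\subseteq[0,B]^m$ be any menu with $U^P(M)\ge0$. The function $u(\theta)=U^A_\theta(M)$ is convex, and it takes values in $[0,2]$ by Lemma 2.1. Put
$$e(t)=\min_{\theta\in[0,1]}\Big[u(\theta)+\frac{(\theta-t)^2}{2}\Big],\qquad g_i=\lceil k^2e(t_i)\rceil .$$
On $[-1,1]$ we have $0\le e\le5/2$. The function $e$ is convex, being a partial minimum of a jointly convex function. The function $e(t)-t^2/2$ is concave, being a minimum of affine functions. So the second differences of $k^2e(t_i)$ lie in $[0,1]$. Rounding changes them by less than $2$, and thus $g\in\mathcal G$.

We use the identity
$$\frac{(\theta-t)^2}{2}+tc+\frac{c^2}{2}=\theta c+\frac{(\theta-t-c)^2}{2}.\tag{2}$$
If $p\in M$, then $F_a\cdot p\le u(\theta)+\theta c_a$ for every $\theta$. Applying (2) and minimizing over $\theta$ gives $F_a\cdot p\le e(t)+tc_a+c_a^2/2$. Hence $M\subseteq Q_g$.

Conversely, take $p\in Q_g$, an action $a$ and a type $\theta$. Let $t_i$ be the grid point nearest to $\theta-c_a$. By (2),
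$$F_a\cdot p\le u(\theta)+\theta c_a+\frac1{8k^2}+\frac1{k^2}.$$
So $U^A_\theta(Q_g)\le u(\theta)+2/k^2$.

Now let $a$ be the choice of $\theta$ under $M$, and let $s=x_a(Q_g)-x_a(M)\in[0,2/k^2]$. Then $a$ is a $(2/k^2-s)$-best response to $Q_g$. Lemma 2.2 with $\alpha=1/k$ and $\xi=0$ gives
$$U^P(M_g,\theta)\ge U^P(M,\theta)-s-\frac1k-k\Big(\frac2{k^2}-s\Big)\ge U^P(M,\theta)-\frac3k .$$
Taking expectations completes the proof. ∎

The list of candidate menus does not depend on $\Gamma$.

## 4 Impossibility of an Additive FPTAS for Menus

**Theorem 4.1.** *For every $B\in[1,\infty]$, optimal menus have no additive FPTAS unless $\mathsf P=\mathsf{NP}$. Under ETH, no algorithm finds an $\epsilon$-optimal menu in time $2^{O(\epsilon^{-c})}\mathrm{poly}(\mathcal I)$ for a constant $c<1/2$.*

**Challenges.** The reduction of [BCC25] charges one type for the sum of many payments in a single contract. A menu avoids that charge by spreading the payments over several contracts. We therefore need constraints that hold for every menu. They come from domination: if $F_b\ge\beta F_a$ entrywise, then $x_b(M)\ge\beta x_a(M)$ for every $M$.

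**High-level construction.** We reduce from Vertex Cover, with one type for each vertex and each edge. One further type, of large probability, forces a baseline rent for all the others. An edge type can be served efficiently only by raising the rent of one of its endpoints. Each vertex is charged for this once, however many edges use it.

### 4.1 Proof of Theorem 4.1

**Construction.** Let $G=(V,E)$ have maximum degree $D\ge1$, and let $N=|V|+|E|$. Set
$$h=\frac1{400DN},\qquad \Delta=\frac{h^2}4,\qquad \mu=\frac1{10D},\qquad P(z)=z-\frac{z^2}2 .$$
Give each $s\in V\cup E$ its own position $z_s$. Vertices get $h,\dots,|V|h$, and edges get $(3N+1)h,\dots,(3N+|E|)h$. The largest position $\bar z$ is at most $1/(100D)$. For $v\in e$, let
$$\beta_{e,v}=\frac{P(z_v)+\Delta}{P(z_e)}\le\frac{Nh}{2Nh}=\frac12 .$$

The outcomes $\omega^\star$ and $\omega_+$ have reward $1$. The outcomes $\omega_0$ and $\omega_{e,v}$, for $v\in e$, have reward $0$. The actions are as follows, with all remaining probability placed on $\omega_0$.

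| Action | Cost | Outcome probabilities | Expected reward |
|---|---|---|---|
| $a_0$ | $0$ | only $\omega_0$ | $0$ |
| $a^\star$ | $1$ | $\omega^\star$: $1$ | $1$ |
| $d_v$ | $z_v$ | $\omega^\star$: $4P(z_v)$; $\omega_+$: $\frac25-3P(z_v)$; $\omega_{e,v}$: $\beta_{e,v}\mu$ for each $e\ni v$ | $\frac25+P(z_v)$ |
| $d_e$ | $z_e$ | $\omega^\star$: $4P(z_e)$; $\omega_+$: $\frac25-3P(z_e)-\Delta$ | $\frac25+P(z_e)-\Delta$ |
| $a_{e,v}$ | $z_e$ | $\omega_{e,v}$: $\mu$; $\omega_+$: $\frac25+P(z_e)$ | $\frac25+P(z_e)$ |

Each type $\theta_s=1-z_s$ has probability $1/(2N)$. The type
$$\theta^\star=\frac{1/4-P(\bar z)}{1-\bar z}\in(0,0.26)$$
has probability $1/2$.

Action $d_v$ puts mass at least $0.37$ on $\omega_+$ and at least $0.54$ on $\omega_0$. Action $a_{e,v}$ puts at most $0.41$ and $0.6$ on these outcomes. So $F_{d_v}\ge\beta_{e,v}F_{a_{e,v}}$. Also $F_{d_s}\ge4P(z_s)F_{a^\star}$. Every menu therefore satisfies
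$$x_{d_s}\ge4P(z_s)\,x_{a^\star},\qquad x_{d_v}\ge\beta_{e,v}\,x_{a_{e,v}}.\tag{3}$$
For $s,t\in V\cup E$ we have
$$P(z_t)-\theta_sz_t=\frac{z_s^2}2-\frac{(z_s-z_t)^2}2,\tag{4}$$
and the subtracted term is at least $2\Delta$ when $t\ne s$. Writing $\mathrm{vc}(G)$ for the size of a minimum vertex cover, we show that the optimal value is
$$\frac{23}{40}-\frac{\Delta}{2N}\,\mathrm{vc}(G).\tag{5}$$

**If analysis.** Let $C$ be a vertex cover, and pick $v(e)\in C\cap e$ for each edge. Offer one contract that pays $1/4$ on $\omega^\star$. For each edge $e$, offer one that pays $P(z_e)/\mu\le1/10$ on $\omega_{e,v(e)}$.

Then $x_{a^\star}=1/4$ and $x_{d_e}=x_{a_{e,v(e)}}=P(z_e)$. The payment $x_{d_v}$ is $P(z_v)$ or $P(z_v)+\Delta$, and the latter occurs only if $v\in C$. All other payments are zero.

By (4), type $\theta_s$ chooses an action of cost $z_s$. An edge type breaks the tie in favor of $a_{e,v(e)}$. So each of these types yields $2/5$, except that vertices in $C$ may yield $2/5-\Delta$.

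Type $\theta^\star$ gets $1/4-\theta^\star=P(\bar z)-\theta^\star\bar z>0$ from $a^\star$. The function $P(z)-\theta^\star z$ has slope above $1/2$ on $[0,\bar z]$, and $h/2>\Delta$. So no action is better for him, and he plays $a^\star$, which yields $3/4$. The total is at least $23/40-\Delta|C|/(2N)$.

**Only if analysis.** Take any menu. The principal's utility from a type equals the welfare $R_a-\theta c_a$ minus the agent's utility, which is nonnegative. By (4), the welfare of $\theta_s$ is at most $2/5+z_s^2/2$. It is smaller by at least $\Delta$ unless the action is $d_v$ (when $s=v$) or some $a_{e,v}$ (when $s=e$).

If $\theta^\star$ does not play $a^\star$, every type yields at most $0.41$, which is less than (5). Suppose that he does play it. Comparing $a^\star$ with the action $d_s$ of cost $\bar z$, and using (3), gives
$$x_{a^\star}\,(1-4P(\bar z))\ge\theta^\star(1-\bar z)=\tfrac14-P(\bar z).$$
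Hence $x_{a^\star}\ge1/4$, and $\theta^\star$ yields at most $3/4$. By (3), $x_{d_s}\ge P(z_s)$. So $\theta_s$ has utility at least $z_s^2/2$ and yields at most $2/5$.

Call $s$ *deficient* if it yields at most $2/5-\Delta$. An edge $e$ that is not deficient plays some $a_{e,v}$. Since $d_e$ has the same cost, $x_{a_{e,v}}\ge x_{d_e}\ge P(z_e)$. By (3), $x_{d_v}\ge P(z_v)+\Delta$, so $v$ is deficient.

Thus the deficient vertices, together with one endpoint of each deficient edge, form a vertex cover. At least $\mathrm{vc}(G)$ elements are deficient, which proves (5).

**Conclusion.** The value of a $\Delta/(4N)$-optimal menu determines $\mathrm{vc}(G)$. This rules out an FPTAS.

For the second claim we use Dinur's PCP theorem [Din07] with the standard linear-size reductions [PY91]. They give constants $D$ and $\gamma>0$, and a polynomial-time map from 3-SAT formulas with $s$ clauses to pairs $(G,\ell)$. The graph has degree at most $D$ and $N\le s\,\mathrm{polylog}(s)$. If the formula is satisfiable then $\mathrm{vc}(G)\le\ell$, and otherwise $\mathrm{vc}(G)\ge\ell+\gamma N$.

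Accuracy $\epsilon=\gamma\Delta/4=\Theta(N^{-2})$ distinguishes the two cases. An algorithm as in the statement would then solve 3-SAT in time $2^{o(s)}$, contradicting ETH [IPZ01]. ∎

## 5 Learning Contracts with Unknown Technology

### 5.1 Setting and Assumptions

The principal knows $r$ and the bounds $n$ and $L$. She does not know $F$, $c$ or $\Gamma$, and we assume nothing further about them. Let $\Lambda=L+\log\frac{2nmB}{\epsilon\delta}$.

**Theorem 5.1.** *For $\epsilon,\delta\in(0,1)$, there is an algorithm that uses*
$$\frac{n^8(m^2+n)}{\epsilon^3}\,\mathrm{poly}(\Lambda)$$
*rounds, offers payments of at most $6B$, and with probability $1-\delta$ returns an $\epsilon$-optimal contract and an $\epsilon$-optimal menu.*

*The interaction takes polynomial time. Afterwards, the menu is computed in time $2^{O(1/\epsilon)}\mathrm{poly}(n,m,\Lambda)$, and the contract in time $n^{\mathrm{poly}(1/\epsilon)}\mathrm{poly}(m,\Lambda)$.*

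The number of rounds depends on $B$ only through $\log B$. Taking $B=2^{L+1}$ therefore covers unbounded contracts, by Lemma 2.1. For bounded contracts, we can run the algorithm with $\epsilon=T^{-1/4}$ and $\delta=1/T$ and then commit to its output. Each round loses $O(1)$, which gives the following.

**Corollary 5.2.** *For $B=1$, regret $\widetilde O(\mathrm{poly}(n,m,L)\,T^{3/4})$ is achievable against the best menu, and hence against the best contract.*

The proof of Theorem 5.1 must overcome two obstacles.

**Hidden actions.** We cannot afford to search the contract space for unknown actions. Instead, we obtain certificates that no other action is better anywhere in a given polytope.

**Changing agents.** We never meet the same type twice. We can only question a narrow band of quantiles, and the answers may come from different types in that band. Treating this as error in the costs would lose a square root in Lemma 2.2. We avoid the loss by using nested bands, arranged so that later answers cannot contradict earlier conclusions.

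The parameters are
$$K=\Big\lceil\frac{60n}\epsilon\Big\rceil,\quad \eta=\frac1{K(4n+6)},\quad \sigma=\frac{\epsilon^2}{300B},\quad \tau=\frac{\delta\sigma d}{16Kn^2},\quad \lambda=\frac\tau4,\quad \rho=\frac{\lambda d}3 .$$
Only $K$ and $\eta$ enter the number of rounds polynomially. The others enter through their logarithms, which are $O(\Lambda)$ in absolute value. For simplicity we let the algorithm draw uniform real numbers; grids with $\mathrm{poly}(\Lambda)$ bits would suffice.

### 5.2 Querying a Quantile

Let $\theta(q)=\min\{t\in[0,1]:\Gamma([0,t])\ge q\}$. If $q$ is uniform in $[0,1]$, then $\theta(q)$ has distribution $\Gamma$.

**Lemma 5.3.** *Let $M\subseteq[0,3B+2]^m$ be a menu, let $q\in[\eta,1-\eta]$, and let $\zeta\in(0,1)$ satisfy $\log(1/\zeta)=O(\Lambda)$. There is a procedure $\mathrm{Ask}(M,q)$ that uses $n^2\eta^{-2}\,\mathrm{poly}(\Lambda)$ rounds, with payments at most $6B$, and has the following guarantee. With probability $1-\zeta$, it returns the row $F_a$ of an action that is a $\rho$-best response to $M$ for some type $\theta(q')$ with $|q'-q|\le\eta$.*

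The proof is in Appendix B. A small scoring rule makes each agent announce the distribution of his action. Varying a constant outside option then sorts the announced actions by the types that choose them.

We identify actions with their rows, and write $\hat A$ for the set of actions returned by Ask. We choose $\zeta$ so that all calls succeed with probability $1-\delta/2$, and condition on this event.

### 5.3 Certifying an Action on a Cell

Divide the quantiles into $K$ equal cells. Cell $i$ has center $q_i=(i-\frac12)/K$ and central type $\theta_i=\theta(q_i)$. Fix a cell $i$ and a known action $j$. For $k=1,\dots,n+2$, define
$$T_k=\big[\theta(q_i-(2k-1)\eta),\ \theta(q_i+(2k-1)\eta)\big],\qquad \kappa_k(h)=\max_{\theta\in T_k}\theta\,(c_j-c_h).$$
The intervals are nested, so $\kappa_k(h)$ is nondecreasing in $k$. The largest interval is $T_{n+2}=[\theta(\frac{i-1}K),\theta(\frac iK)]$, and we call its elements the *types of cell $i$*. Write $\kappa=\kappa_{n+2}$ and $\mathrm{gap}_h(p)=(F_j-F_h)\cdot p$.

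For $k\le n+1$, the *level-$k$ test* of a menu $M$ calls $\mathrm{Ask}(M,q_i-2k\eta)$ and $\mathrm{Ask}(M,q_i+2k\eta)$. It *passes* if both calls return $j$. Otherwise it *fails with* a returned action $h\ne j$.

The two answering types lie in $T_{k+1}$, one on each side of $T_k$. Utilities are linear in $\theta$, so
$$\text{pass}\ \Longrightarrow\ x_j(M)-x_h(M)\ge\kappa_k(h)-\rho\quad\text{for all }h\in A,\tag{6}$$
$$\text{fail with }h\ \Longrightarrow\ x_j(M)-x_h(M)\le\kappa_{k+1}(h)+\rho.\tag{7}$$
Inequality (6) also covers actions that the principal has never seen.

**Procedure $\mathrm{Certify}(i,j)$.**

*Step 1: find a witness.* Run the central-cut ellipsoid method [GLS88], starting from a ball that contains $[0,B]^m$. If the center $p$ is outside the box, cut with a violated box constraint. Otherwise apply the level-$(n+1)$ test to
$$W(p)=\{p'+(B+1-F_j\cdot p')\mathbf 1:\ p'\in p+[0,\lambda]^m\}.$$

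- If the test passes, set $w=p$ and go to Step 2.
- If it fails with $h$, keep the half-space $\{p':\mathrm{gap}_h(p')\ge\mathrm{gap}_h(p)\}$.

Give up once the volume falls below $\lambda^m$. This takes $O(m^2\log(mB/\lambda))$ steps.

*Step 2: cap the competitors.* Start with $C=\emptyset$. For $k=n,n-1,\dots,1$, do the following.

1. Form the polytope and menus
$$Q=\{p\in[0,2B]^m:\ F_j\cdot p\le B,\ \ F_h\cdot p\le B-y_h\ \text{ for all }h\in C\},$$
$$M_t=Q\cup\{w+(B+t-F_j\cdot w)\mathbf 1\},\qquad t\in[0,B+2].$$
2. If $M_0$ passes the level-$k$ test, return $M_{ij}=M_0$.
3. Otherwise bisect on $t$, counting $t=B+2$ as a pass. This finds $t<t'\le t+\rho$ such that $M_t$ fails with some $h$ and $M_{t'}$ passes.
4. Add $h$ to $C$. Let $y_h$ be the least multiple of $\rho$ that is at least $B+t-x_h(Q)+4\rho$.

The learner initializes $\hat A$ with one call to Ask on the zero contract. She then runs $\mathrm{Certify}(i,j)$ once for every cell $i$ and every $j\in\hat A$, including actions found along the way. From now on, $\hat A$ denotes the final set.

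**Lemma 5.4.** *If $\mathrm{Certify}(i,j)$ does not give up in Step 1, it returns a menu $M_{ij}$ to which $j$ is a $\rho$-best response for $\theta_i$.*

*Moreover, let $M\subseteq[0,B]^m$ be a menu under which every type of cell $i$ prefers $j$ to every other action of $\hat A$ by at least $\tau$. Then the procedure does not give up, and*
$$x_j(M)-x_h(M)\ge x_j(M_{ij})-x_h(M_{ij})\quad\text{for all }h\in A.\tag{8}$$

*Proof.* **The witness.** For $h\ne j$,
$$x_j(W(p))-x_h(W(p))=\mathrm{gap}_h(p)-\lambda\|(F_h-F_j)^+\|_1,$$
and the norm lies in $[d,1]$. Since $\lambda d=3\rho$, (6) shows that a witness satisfies
$$\mathrm{gap}_h(w)\ge\kappa_{n+1}(h)+2\rho\quad\text{for all }h\ne j.\tag{9}$$
By (7), a failure with $h$ at center $p$ implies
$$\mathrm{gap}_h(p)\le\kappa(h)+\rho+\lambda.\tag{10}$$

**The caps.** We show by induction that each level adds a new action to $C$, and that a cap set at level $k$ satisfies
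$$\kappa_k(h)+2\rho\le y_h\le\kappa_{k+1}(h)+6\rho.\tag{11}$$
For $h\ne j$, with the convention $x_h(\emptyset)=-\infty$,
$$x_j(M_t)-x_h(M_t)=\min\{B+t-x_h(Q),\ \mathrm{gap}_h(w)\}.$$
At $t=B+2$ the first term is at least $2$. With (9), this shows that the conclusion of (6) holds there.

Suppose that $M_t$ fails with $h$ at level $k\le n$, and put $s=B+t-x_h(Q)$. By (9), $\mathrm{gap}_h(w)>\kappa_{k+1}(h)+\rho$. So (7) forces
$$s\le\kappa_{k+1}(h)+\rho .$$
If $h$ had been capped at an earlier level, which has a larger index, then $s\ge y_h\ge\kappa_{k+1}(h)+2\rho$. This is impossible, so $h$ is new.

The pass at $t'$ gives $s+\rho\ge\kappa_k(h)-\rho$. Since $s+4\rho\le y_h\le s+5\rho$, (11) follows.

At most $n-1$ actions can be capped, so $M_0$ passes at one of the $n$ levels. Every $T_k$ contains $\theta_i$, and the first claim follows from (6).

**Covering.** Let $M$ be as in the statement. Then
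$$x_j(M)-x_h(M)\ge\kappa(h)+\tau\quad\text{for all }h\in\hat A\setminus\{j\}.$$
A contract $p^\circ\in M$ that attains $x_j(M)$ satisfies $\mathrm{gap}_h(p^\circ)\ge\kappa(h)+4\lambda$ for these $h$. The points of the box within $\ell_\infty$-distance $\lambda$ of $p^\circ$ have volume at least $\lambda^m$. Each of them has $\mathrm{gap}_h\ge\kappa(h)+2\lambda$. By (10), none of them is ever cut off, so Step 1 finds a witness.

Finally, consider the shifted menu $M+(B-x_j(M))\mathbf 1\subseteq[0,2B]^m$. It pays at most $B$ on $j$. On each $h\in C$ it pays at most $B-\kappa(h)-\tau\le B-y_h$, by (11) and $\tau\ge6\rho$. It is therefore contained in the final polytope $Q$.

Hence $x_h(M_{ij})\ge x_h(M)+B-x_j(M)$ for every $h\in A$. Since $x_j(M_{ij})=B$, this is (8). ∎

### 5.4 Proof of Theorem 5.1

**Fitting an instance.** The learner finds $\hat c\in[0,1]^{\hat A}$ and $v_1,\dots,v_K\in[1,1/\rho]$ such that
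$$\hat c_j-\hat c_h\le v_i\,\big(x_j(M_{ij})-x_h(M_{ij})+2\rho\big)\tag{12}$$
for every returned menu $M_{ij}$ and every $h\in\hat A$. This is a linear program with known coefficients. By Lemma 5.4, it is satisfied by $\hat c=c$ and $v_i=1/\max\{\theta_i,\rho\}$. Subtracting a constant from $\hat c$, we may assume that some action has cost zero.

The *fitted instance* has actions $\hat A$, costs $\hat c$, and $K$ equally likely types $\hat\theta_i=1/v_i$. Write $\hat U^P$ for the principal's utility in it. By (12), $j$ is a $2\rho$-best response of $\hat\theta_i$ to $M_{ij}$ in this instance.

**Comparing the two instances.** Let $\alpha=\epsilon/10$. For $z\in[0,\sigma]^m$, define
$$\Phi_z(p)=(1-\sigma)\big((1-\alpha)p+\alpha r\big)+z .$$
This map sends $[0,B]^m$ into itself. Lemma 2.2 applies with $\gamma=0$ and $\xi=\sigma B=\alpha^2/3$. So in either instance, replacing $M$ by $\Phi_z(M)$ costs the principal at most $2\alpha=\epsilon/5$.

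*Claim. For every menu $M\subseteq[0,B]^m$, with probability at least $1-\delta/4$ over a uniform $z$, the menu $M'=\Phi_z(M)$ satisfies*
$$|U^P(M')-\hat U^P(M')|\le\epsilon/10.$$

Consider the $2K+1$ true types $\theta(\ell/(2K))$, $0\le\ell\le2K$, and the $K$ fitted types. Call $z$ *good* if each of them, in its own instance, values any two distinct actions under $M'$ at least $\tau$ apart. By (1), $z$ fails to be good with probability at most
$$(3K+1)\cdot\frac{n^2}2\cdot\frac{2\tau}{\sigma d}\le\frac\delta4 .$$

Fix a good $z$. As the true type increases, its best action within $\hat A$ changes at most $n-1$ times. So in all but $n-1$ cells, the same action $j\in\hat A$ is best within $\hat A$ at both ends. By linearity, $j$ leads by at least $\tau$ throughout such a cell, and (8) applies to $M'$.

It follows that $j$ is a $\rho$-best response of $\theta_i$ among all true actions. It is also a $2\rho$-best response of $\hat\theta_i$ in the fitted instance. Since $z$ is good and $\tau>2\rho$, it is the unique best response in both. On these cells, therefore,
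$$U^P(M',\theta_i)=\hat U^P(M',\hat\theta_i).$$

By Lemma 2.1, the utilities in each instance lie in an interval of length $2$. The two intervals intersect, because at least one cell agrees. So on the remaining cells the two utilities differ by at most $4$.

Finally, the true choice is constant on the interiors of all but $n-1$ cells. Hence $U^P(M')$ is within $2n/K$ of $\frac1K\sum_iU^P(M',\theta_i)$. The total error is at most $6n/K\le\epsilon/10$, which proves the claim.

**The output.** Apply the claim to an arbitrary menu and a good $z$. This shows that the fitted optimum is at least the true optimum minus $3\epsilon/10$.

The learner computes a $(2\epsilon/5)$-optimal menu $\hat M$ of the fitted instance using Theorem 3.1. She draws $z$ and returns $\Phi_z(\hat M)$. With probability $1-\delta/4$,
$$U^P(\Phi_z(\hat M))\ge\hat U^P(\hat M)-\frac{3\epsilon}{10},$$
so the output is $\epsilon$-optimal.

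The map $\Phi_z$ sends single contracts to single contracts, so the same argument applies to them. Here the fitted instance is solved with the PTAS of [BCC25]. That scheme rounds the types, solves one linear program per assignment of actions to rounded types, and robustifies as in Lemma 2.2. Adding the constraints $p\le B\mathbf 1$ does not affect its analysis. The total failure probability is at most $\delta/2+\delta/4+\delta/4$.

**The number of rounds.** There are at most $Kn$ runs of Certify, each with $O((m^2+n)\Lambda)$ calls to Ask. Every queried menu lies in $[0,3B+2]^m$. Since $K=O(n/\epsilon)$ and $1/\eta=O(n^2/\epsilon)$, Lemma 5.3 gives the stated bound. ∎

### 5.5 Lower Bounds

We first show that the dependence on $\epsilon$ is optimal. We use a result of Paes Leme et al. [PSTW23]. Suppose that a seller posts prices to independent buyers with values in $[0,1]$, and sees only whether they buy. Then $\Omega(\epsilon^{-3})$ rounds are needed, in the worst case, to find a price with revenue within $\epsilon$ of optimal with probability $1/2$.

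**Proposition 5.5.** *Learning an $\epsilon$-optimal contract or menu with probability $2/3$ requires $\Omega(\epsilon^{-3})$ rounds, even with two actions, two outcomes and known technology.*

*Proof.* One action costs $0$ and surely gives reward $0$. The other, *work*, costs $1$ and surely gives reward $1$. Remaining ties favor work.

Given a menu, let $t$ be the payment for work minus the payment for the other action. The agent works exactly when $1-\theta\ge1-t$, and this bit determines all feedback. The principal obtains at most $(1-t)\,\mathbb P[1-\theta\ge1-t]$. For $t\in[0,1]$, the contract that pays $t$ on success attains this bound. A learner therefore solves the pricing problem with values $1-\theta$. ∎

Next we let the outcome distributions depend on the type.

**Theorem 5.6.** *Suppose that all offered and returned menus have payments at most $H$, where $H\ge1$. With multi-dimensional types and three actions per type, finding a $0.01$-optimal contract or menu with probability $2/3$ requires $\frac23e^{\Omega(m/H^2)}-20$ rounds.*

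*Proof.* Let $m=4k$ with $k$ large. The outcomes are triples $(i,s,y)\in[k]\times\{0,1\}^2$, with reward $y$. For $g\in\{0,1\}^k$, the distribution $D(g,\pi)$ draws $i$ uniformly, sets $s=g_i$, and draws $y$ from $\mathrm{Bernoulli}(\pi)$.

The instance is indexed by a secret $g^\star\in\{0,1\}^k$. A type is a uniformly random $g\in\{0,1\}^k$, and has three actions:

- *idle*, with distribution $D(g,\frac12)$ and cost $0$;
- *decoy*, with distribution $D(g,\frac35)$ and cost $0.02$;
- *hidden*, with distribution $D(g^\star,\frac35)$ and cost $0.03$.

Consider the contract that pays $0.075$ whenever $s=g^\star_i$. Every type that agrees with $g^\star$ on fewer than $0.6k$ coordinates plays the hidden action and yields $0.525$. Every type yields at least $0.425$. By Hoeffding's inequality, the optimum is at least $0.52$ for large $k$.

Under any menu, a type that does not play the hidden action yields at most $1/2$. This is clear for the idle action. For the decoy, $D(g,\frac35)\le\frac65D(g,\frac12)$ entrywise. Choosing it thus requires
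$$x_{\rm decoy}-0.02\ge x_{\rm idle}\ge\tfrac56x_{\rm decoy},$$
so $x_{\rm decoy}\ge0.12$ and the principal obtains at most $0.48$.

Fix a menu $M\subseteq[0,H]^m$, and let $\varphi(g)=\max_{p\in M}D(g,\frac35)\cdot p$. Changing one coordinate of $g$ changes $\varphi$ by at most $H/k$. The hidden action is a best response only if $\varphi(g^\star)-\varphi(g)\ge0.01$. For independent uniform $g^\star$ and $g$, McDiarmid's inequality bounds the probability of this event by
$$\pi_0=\exp(-10^{-4}k/H^2).$$

Draw $g^\star$ uniformly. Couple the learner's run with a reference run against agents who lack the hidden action. The reference run is independent of $g^\star$. The two runs coincide for $T$ rounds except with probability $T\pi_0$.

By Markov's inequality, except with probability $20\pi_0$, the output of the reference run induces the hidden action for at most a $1/20$ fraction of types. Its value is then at most $0.505$. So the learner succeeds with probability at most $(T+20)\pi_0$, averaged over $g^\star$. ∎

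For $B=1$, Theorem 5.1 uses payments of at most $6$. With $H=6$, Theorem 5.6 rules out the same guarantee for multi-dimensional types.

## 6 Discussion and Future Work

With menus, a single-dimensional population can be learned in polynomially many rounds without prior knowledge of its technology. A multi-dimensional population cannot. On the computational side, optimal deterministic menus have an additive EPTAS and no additive FPTAS.

Several questions remain open. The best exponent in the running time of the EPTAS lies between $\epsilon^{-1/2}$ and $\epsilon^{-1}$ under ETH, and we have not determined it. We do not know whether the regret in Corollary 5.2 can be improved to $T^{2/3}$, the rate for two known actions [PBC26]. The dependence on $n$ in Theorem 5.1 is large and is probably far from optimal.

Our learner also relies on exact best responses to very small incentives. A version for agents who optimize only approximately would be useful. Finally, the case of costs that depend on a constant number of private parameters lies between Theorems 5.1 and 5.6, and is open.

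## Appendix A: Omitted Proofs from Section 2

*Proof of Lemma 2.1.* (1) Suppose that two types choose $a$. By linearity, $a$ is optimal for every type between them. An action tied with $a$ at an intermediate type is tied with it at both ends as well, so $a$ has priority over it.

(2) Let $X=\max_bx_b(M)$. Costs and types lie in $[0,1]$, so every chosen action is paid at least $X-1$. Hence $U^P(M,\theta)\in[-X,\,2-X]$.

(3) By the last bound, $U^P(M)\ge0$ implies $X\le2$. Every positive entry of $F$ is at least $2^{-L}$. So each outcome that some action can reach is paid at most $2^{L+1}$. Payments on the other outcomes can be set to zero. ∎

*Proof of Lemma 2.2.* Let $p\in M$ attain $x_a(M)$, and put $\pi=F_a\cdot(r-p)$. Suppose that under $M'$ the agent chooses action $b$ and the replacement of $\tilde p\in M$. Put $\tilde\pi=F_b\cdot(r-\tilde p)$.

His utility under $M'$ is at least $U^A_\theta(M)-\gamma+\alpha\pi-\xi$, because he could play $a$ with the replacement of $p$. It is at most $U^A_\theta(M)+\alpha\tilde\pi+\xi$. Hence $\tilde\pi\ge\pi-(\gamma+2\xi)/\alpha$.

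The principal obtains at least $(1-\alpha)\tilde\pi-\xi$. Since $\pi\le1$, this is at least $\pi-\alpha-(\gamma+3\xi)/\alpha$. ∎

## Appendix B: Omitted Proofs from Section 5

*Proof of Lemma 5.3.* **Revealing the action.** For a distribution $f$ over outcomes, the Brier contract pays
$$S(f)_\omega=\tfrac12\,(1+2f_\omega-\|f\|_2^2)\in[0,1].$$
Its expected payment is $F_a\cdot S(f)=\frac12(1+\|F_a\|_2^2-\|F_a-f\|_2^2)$, which is uniquely maximized at $f=F_a$.

Draw $z$ uniformly from $[0,\rho/2]^m$. Let $M^+$ consist of the contracts $p+z+\frac\rho2S(f)$, where $p\in M$ and $f$ is any distribution, each labeled by $f$. An agent who takes an item of $M^+$ and plays $a$ chooses the label $F_a$. Also $0\le x_a(M^+)-x_a(M)\le\rho$ for all $a$. So a best response to $M^+$ is a $\rho$-best response to $M$.

**Clear types.** Call a type *clear* if, under $M^+$, its best action beats all others by at least $\gamma$. By (1), a fixed type is unclear with probability at most $2n^2\gamma/(\rho d)$ over $z$.

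Let $N_0$ be the bound on the number of rounds used below. It is polylogarithmic in $1/\gamma$. We can therefore choose $\gamma\in(0,1)$ with $\log(1/\gamma)=O(\Lambda)$ and
$$\frac{2n^2\gamma}{\rho d}\cdot\max\{N_0,\,8/\eta\}\le\frac\zeta4 .$$
By a union bound and Markov's inequality, the following hold except with probability $\zeta/2$: every sampled type is clear, and the unclear types have mass at most $\eta/8$.

Let $J_a$ be the set of quantiles whose type is clear and chooses $a$. These sets are disjoint intervals. Let $I_a$ be the set of utilities $U^A_{\theta(q')}(M^+)$ for $q'\in J_a$. Suppose that $J_a$ lies to the left of $J_b$, and take corresponding types $\theta\le\theta'$. Then
$$U^A_\theta(M^+)\ge x_b(M^+)-\theta c_b+\gamma\ge U^A_{\theta'}(M^+)+\gamma .$$
Thus
$$\inf I_a\ge\sup I_b+\gamma.\tag{13}$$

**Estimating the masses.** Offer $M^+$ for $O(n^2\eta^{-2}\log(2n/\zeta))$ rounds. Except with probability $\zeta/4$, the empirical frequency $\hat f_a$ of each label is within $\eta/(16n)$ of $|J_a|$. Call $a$ *heavy* if $\hat f_a\ge\eta/(8n)$. A heavy action has $|J_a|\ge\eta/(16n)$. The other intervals have total length at most $3\eta/16$.

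**Sorting the heavy actions.** For each heavy $a$, bisect the interval $[0,3B+3]$ until its length is below $\gamma$. At a midpoint $u$, offer $M^+\cup\{u\mathbf 1\}$ for $(n/\eta)\,\mathrm{poly}(\Lambda)$ rounds. The constant contract gives every type utility exactly $u$. If the label $F_a$ appears, move the lower end to $u$. Otherwise move the upper end to $u$.

If the label appears, then $u\le\sup I_a$. If $u<\inf I_a$, then every type in $J_a$ chooses that label. It then appears, except with total probability $\zeta/4$ over all steps. So the final lower end $\ell_a$ satisfies
$$\inf I_a-\gamma<\ell_a\le\sup I_a .$$
By (13), sorting the heavy actions by decreasing $\ell_a$ lists their intervals $J_a$ from left to right.

**The answer.** In this order, the cumulative sums of the $\hat f_a$ approximate the endpoints of the intervals $J_a$. The error is at most
$$\frac\eta8+\frac{3\eta}{16}+\frac\eta{16}<\frac\eta2 .$$
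The three terms account for unclear types, non-heavy actions and sampling. By the same estimate, the total sum exceeds $1-\eta\ge q$.

Return the first heavy action whose cumulative sum reaches $q$. Its interval $J_a$ meets $[q-\eta,q+\eta]$, as required. The procedure uses $N_0=n^2\eta^{-2}\,\mathrm{poly}(\Lambda)$ rounds, and all payments are at most $3B+3\le6B$. ∎
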